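\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cof}{cof}

\title{Smoothness and strict positivity of the density\\ of Gaussian nodal volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
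\maketitle

\begin{abstract}
We prove that the volume of a level set of a smooth stationary Gaussian field on $\R^d$, $d\ge2$, inside a bounded domain with piecewise algebraic boundary, has an infinitely differentiable and strictly positive density on $(0,\infty)$. Our spectral assumptions cover the Bargmann--Fock field, band-limited fields and some fields with long-range dependence. The volume is a singular function of the field wherever the topology of the level set changes, so we do not differentiate it in Cameron--Martin directions. We deform space instead. The main ingredients are an approximate quasi-invariance of the field under such deformations, and negative moments of all orders for the eigenvalues of the second variation of the volume. Under short-range dependence we also show that the density of the normalized nodal volume of a growing domain converges, with all its derivatives, to the Gaussian density.
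\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the law of the random variable
\begin{equation}\label{E:V}
V=S\big(\{x\in D:\ f(x)=u\}\big),
\end{equation}
which for $u=0$ is called the \emph{nodal volume} of $f$ in $D$. Here $d\ge2$, $u\in\R$, and $S$ is the $(d-1)$-dimensional Hausdorff measure on $\R^d$. The set $D$ is nonempty, bounded and open, and
\begin{equation}\label{E:D}
\partial D\subset\{P=0\}\qquad\text{for some nonzero real polynomial }P .
\end{equation}
Balls, boxes and polytopes are examples. The field $f$ is centered, stationary and Gaussian, with
\[
\E[f(x)f(y)]=\int_{\R^d}e^{i\lambda\cdot(x-y)}\mu(\ud\lambda)
\]
for a symmetric probability measure $\mu$. We always assume one of the following conditions.
\begin{itemize}
\item[(H1)] The measure $\mu$ has moments of all orders and a density $g$. For all $\theta>0$ and $r>0$ there is $c_0>0$ such that $g(\lambda)\ge c_0\,\mu(B(\lambda,r))^{1+\theta}$ for almost every $\lambda$.
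\item[(H2)] The measure $\mu$ has compact support and dominates a positive multiple of Lebesgue measure on some ball.
\end{itemize}
In both cases $f$ has smooth sample paths. Condition (H1) holds when $g$ is comparable to $\exp(-a|\lambda|^b)$ with $a,b>0$. In particular it holds for the \emph{Bargmann--Fock field}, whose covariance is $e^{-|x|^2/2}$. It also holds for the covariances $(1+|x|^2)^{-b}$, $b>0$, which need not be integrable. Condition (H2) holds for the \emph{band-limited fields}, for which $\mu$ is uniform on a ball or an annulus.

We first review what is known about the law of $V$. Its mean is given by the Kac--Rice formula \cite{AW}. General criteria for the finiteness of its moments are due to Gass and Stecconi \cite{GS} and to Ancona and Letendre \cite{AL}. For growing domains, Kratz and Le\'on \cite{KL} proved a central limit theorem in the plane, and Ancona, Gass, Letendre and Stecconi \cite{AGLS} obtained the asymptotics of all cumulants in every dimension.

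The regularity of the law was taken up by Angst and Poly \cite{AP}. For stationary fields on a torus or a box of dimension $d\ge3$, they showed that the nodal volume belongs to the Malliavin space $\mathbb D^{1,p}$ for $p<(d+1)/3$. They deduced that its law has a nonzero absolutely continuous component, unless the volume is constant. As they point out, the criterion they use says nothing about the regularity of the density. Peccati and Stecconi \cite{PS} then characterized absolute continuity and Malliavin--Sobolev regularity for fields on manifolds, including the case $d=2$.

To our knowledge it has remained open whether the density is smooth, or even locally bounded, for any of the fields above. The usual criterion for smoothness requires Malliavin derivatives of all orders, and there is a geometric obstruction to these. If a component of $\{f+th=u\}$ is born at $t=t_0$, its volume behaves like $(t-t_0)_+^{(d-1)/2}$. Moreover, for an analytic field no nonzero Cameron--Martin direction $h$ vanishes near the point where this happens.

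Our first theorem shows that the density is nevertheless smooth.

\begin{theorem}\label{T:Smooth}
Assume \eqref{E:D} and either \textup{(H1)} or \textup{(H2)}. Then the law of $V$ has the form
\[
\PP(V=0)\,\delta_0(\ud v)+p(v)\mathbf 1_{\{v>0\}}\,\ud v,\qquad p\in C^\infty\big((0,\infty)\big).
\]
The function $p$ and all its derivatives are bounded on $[v_0,\infty)$ for every $v_0>0$.
\end{theorem}

The proof is in Section \ref{S:Smooth}. The second theorem, proved in Section \ref{S:Pos}, shows that the atom is present and that the density has no zeros.

\begin{theorem}\label{T:Pos}
Under the same assumptions, $\PP(V=0)>0$ and $p(v)>0$ for every $v>0$.
\end{theorem}

Our estimates depend polynomially on the size of the domain, and this leads to a local form of the central limit theorem. Let $V_R=S(\{f=0\}\cap RD)$ and $\sigma_R^2=\operatorname{Var}V_R$. By Theorem \ref{T:Smooth}, the variable $(V_R-\E V_R)/\sigma_R$ has a smooth density $p_R$ to the right of its atom at $-\E V_R/\sigma_R$. Let $p_\infty$ be the standard normal density.

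\begin{theorem}\label{T:LLT}
Assume \eqref{E:D} and \textup{(H1)}, and suppose that $\sqrt g$ is a Schwartz function. Then $\sigma_R^2\asymp R^d$, and for every $j\ge0$,
\[
\sup_{x\ge-\E V_R/(2\sigma_R)}\big|p_R^{(j)}(x)-p_\infty^{(j)}(x)\big|=O\big(R^{-d/2}\big)\qquad\text{as }R\to\infty .
\]
\end{theorem}

This applies to the Bargmann--Fock field in every dimension $d\ge2$. Section \ref{S:LLT} contains the proof.

The main auxiliary result concerns deformations of the level set. Let $\cA$ be the algebra of real Schwartz functions with compactly supported Fourier transform. It is stable under differentiation and under multiplication by polynomials. Fix $\psi\in\cA$ with $\psi>0$ on $\overline D$. Given $n\ge1$, let $\cP$ be the space of real polynomials of degree at most $2n-1$, normed by the Euclidean norm of the coefficients. For small $s\in\cP^d$, put
\begin{equation}\label{E:F}
\Phi_s(x)=x+P(x)\psi(x)s(x),\qquad F(s)=S\big(\Phi_s(\{f=u\}\cap D)\big).
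\end{equation}
The function $F$ is smooth, with derivatives controlled by $V$ alone, however close the level set is to being singular. Let $\Delta$ be the $n$-th largest eigenvalue of $\Hess F(0)$.

\begin{theorem}\label{T:Neg}
Under the assumptions of Theorem \ref{T:Smooth}, for all $n\ge1$ and $v>0$, we have $\Delta>0$ almost surely on $\{V\ge v\}$, and $\E[\Delta^{-k};\,V\ge v]<\infty$ for every $k>0$.
\end{theorem}

Section \ref{S:Neg} proves this theorem, after the preliminaries of Section \ref{S:Pre}. In Section \ref{S:QI} we show that $f\circ\Phi_s^{-1}$ agrees, up to an arbitrarily high power of $|s|$, with a field whose law is equivalent to that of $f$. Averaging over $s$ then turns the characteristic function of $V$ into an oscillatory integral with phase $F$. By Theorem \ref{T:Neg}, this phase is strictly convex in $n$ directions, and $n$ is arbitrary. The Appendix contains the stationary phase estimate and two quoted results on cumulants.

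Several ideas in this argument have precedents. Studying a law along finite-dimensional families of transformations is the stratification method of Davydov, Lifshits and Smorodina \cite{DLS}. Chen, Hu and Nualart \cite[Section 2.3]{CHN} differentiate only in directions where a functional is smooth, and require negative moments for the matrix restricted to those directions. Herry, Malicet and Poly \cite{HMP} derive regularity of laws on Wiener chaoses from Hessians of large rank.

\begin{remark}
Our results do not cover monochromatic random waves, for which $\mu$ is carried by a sphere, because the deformations \eqref{E:F} do not preserve the Helmholtz equation. Nor do they cover fields of finite smoothness, or domains that fail \eqref{E:D}.
\end{remark}

\section{Preliminaries and notation}\label{S:Pre}

\subsection{Conventions}

To keep track of the size of the domain, in Sections \ref{S:Pre}--\ref{S:Smooth} we work with
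\[
X(x)=f(Rx),\qquad Z=\{X=u\},
\]
where $R\ge1$ is arbitrary under (H1) and $R=1$ under (H2). In these sections $V$, $F$ and $\Delta$ are defined with $X$ in place of $f$. The letters $C$ and $c$ denote positive constants, changing from line to line, such that
\begin{equation}\label{E:Conv}
C+c^{-1}\le C_0R^{C_0}\qquad\text{with $C_0$ independent of $R$.}
\end{equation}
Exponents never depend on $R$. A quantity is $O(\eta^\infty)$ if for every $k$ it is bounded by $C\eta^k$, with $C$ depending on $k$. For Theorems \ref{T:Smooth}, \ref{T:Pos} and \ref{T:Neg} only $R=1$ is needed.

We write $\cV(w,A)=S(\{w=0\}\cap A)$, so that $V=\cV(X-u,D)$. The Lebesgue measure of $A$ is $|A|$, the $L^k(\Omega)$-norm is $\|\cdot\|_k$, and $\pi_i:\R^d\to\R^{d-1}$ deletes the $i$-th coordinate. The Cameron--Martin space of $X$ is $\cH$.

Let $m=\deg P$. Our assumptions are invariant under rotations, so we may assume that the coefficient of $x_i^m$ in $P$ is nonzero for each $i$. Let $t_{i,1}(y)\le\dots\le t_{i,m}(y)$ be the real parts of the roots of $P$, viewed as a polynomial in $x_i$ with $\pi_ix=y$ fixed. Factoring this polynomial gives
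\begin{equation}\label{E:Roots}
|P(x)|\le\eta\quad\Longrightarrow\quad |x_i-t_{i,l}(\pi_ix)|\le C\eta^{1/m}\ \text{ for some }l .
\end{equation}
Fix a closed cube $Q$, centered at $0$ and parallel to the axes, whose interior contains the closed $1$-neighborhood of $D$.

\subsection{Some Gaussian estimates}

\begin{lemma}\label{L:Gauss}
Let $k\ge1$.
\begin{enumerate}
\item[(1)] Each moment of $\|X\|_{C^k(2Q)}$ is bounded by a constant, and $\|h\|_{C^k(2Q)}\le C\|h\|_{\cH}$ for $h\in\cH$.
\item[(2)] The vector $(\partial^\alpha X(x))_{|\alpha|\le k}$ has a density bounded by $C$.
\item[(3)] $\PP\big(\min_{2Q}(|X-u|+|\nabla X|)\le\eta\big)\le C\eta^{1/2}$.
\item[(4)] $\E\,S(Z\cap A)\le C|A|$ for every Borel set $A$.
\item[(5)] If $x_1,\dots,x_k\in Q$ have mutual distances at least $r\in(0,1)$, then $(X(x_j))_{j\le k}$ has a density bounded by $Cr^{-k^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
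Part (1) follows from the Sobolev embedding, since $\mu$ has all moments. Under either hypothesis, the spectral measure of $X$ dominates $c\,\ud\lambda$ on a ball $B$ that does not depend on $R$. No nonzero polynomial vanishes on $B$, which gives (2) for $R=1$. The general case follows by scaling. Part (4) is the Kac--Rice formula \cite{AW}.

For (3), put $M=\eta^{-1/(2d+2)}$. If the event occurs and $\|X\|_{C^2(2Q)}\le M$, then $|X-u|+|\nabla X|\le CM\eta$ at some point of a grid of mesh $\eta$. By (2) this has probability at most $C\eta^{-d}(M\eta)^{d+1}=C\eta^{1/2}$. By (1), $\PP(\|X\|_{C^2(2Q)}>M)=O(\eta^\infty)$.

For (5), choose $\beta\in C_c^\infty(B)$, nonnegative and with small support, such that $e(x)=\int e^{i\lambda\cdot x}\beta(\lambda)\,\ud\lambda$ has no zero in $Q$. For a polynomial $q$ of degree less than $k$, the product $qe$ has the same form with $q(i\nabla)\beta$ in place of $\beta$. By the Cauchy--Schwarz inequality,
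\[
\Big|\sum_ja_jq(x_j)e(x_j)\Big|\le C|q|\,\Big\|\sum_ja_jX(x_j)\Big\|_2\qquad\text{for all }a\in\R^k,
\]
where $|q|$ is the norm of the coefficients. Take $q(x)=\prod_{l\ne j}(x-x_l)\cdot(x_j-x_l)/|x_j-x_l|^2$, for which $|q|\le Cr^{1-k}$. It follows that the covariance matrix of $(X(x_j))_j$ has smallest eigenvalue at least $cr^{2k-2}$. This proves (5).
\end{proof}

By (3) and stationarity, $Z$ is almost surely a smooth hypersurface. Let $\nu$ be its unit normal. Let $N$ be the supremum of the number of points of $Z\cap Q$ on a line parallel to a coordinate axis. Since $\sum_i|\nu_i|\ge1$, the area formula gives
\begin{equation}\label{E:Proj}
S(Z\cap A)\le N\sum_{i=1}^d|\pi_i(Z\cap A)|\qquad\text{for Borel sets }A\subset Q .
\end{equation}
The next lemma is a version, uniform over lines, of the classical argument of Nualart and Wschebor \cite{NW}.

\begin{lemma}\label{L:N}
We have $\PP(N\ge1/\eta)=O(\eta^\infty)$. In particular, each moment of $S(Z\cap Q)$ is bounded by a constant.
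\end{lemma}

\begin{proof}
Fix $k$ and let $\eta$ be small. If $N\ge1/\eta$, then some segment in $Q$ of length at most $C\eta$, parallel to an axis $e_i$, contains $k$ points of $Z$. By Rolle's theorem, each function $\partial_i^j(X-u)$ with $0\le j<k$ has a zero on this segment. If in addition $\|X\|_{C^k(Q)}\le\eta^{-1/2}$, then these $k$ functions are all bounded by $C\eta^{1/2}$ at one point of a grid of mesh $\eta$. Lemma \ref{L:Gauss} therefore gives $\PP(N\ge1/\eta)\le C\eta^{k/2-d}+O(\eta^\infty)$. Since $k$ is arbitrary, the first assertion follows. The second follows from \eqref{E:Proj}.
\end{proof}

\subsection{Stability of the volume}

We consider Borel sets $A\subset\overline D$ such that
\begin{equation}\label{E:Tube}
\big|\{x:\operatorname{dist}(x,\partial A)\le r\}\big|\le Cr^{1/m}\qquad\text{for }0<r\le1 .
\end{equation}
By \eqref{E:Roots}, this holds for $D$, and uniformly for the intersections of $D$ with cubes.

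\begin{lemma}\label{L:Stab}
Let $A$ satisfy \eqref{E:Tube}, and let $\Phi$ be a deterministic diffeomorphism of $\R^d$ with $\|\Phi-\mathrm{id}\|_{C^2}\le1/2$. Put $w=X\circ\Phi^{-1}-u$ and $a=1/(48m)$. If $\tilde w$ is any random function with $\E\|\tilde w-w\|_{C^2(Q)}\le\delta$, then
\[
\PP\big(|\cV(\tilde w,A)-\cV(w,A)|>C\delta^a\big)\le C\delta^a .
\]
\end{lemma}

\begin{proof}
We use a closed formula of the type introduced in \cite{AP}. Suppose that $w$ and $\nabla w$ have no common zero in $Q$, and put $n_w=\nabla w/(w^2+|\nabla w|^2)^{1/2}$. For a $C^1$ function $\zeta$ supported in the interior of $Q$, the divergence theorem gives
\begin{equation}\label{E:Closed}
\int_{\{w=0\}}\zeta\,\ud S=\int_{\{w<0\}}\dv(\zeta n_w)\,\ud x .
\end{equation}

We may assume that $\delta$ is small. Put $\tau=\delta^{1/2}$ and $M=\tau^{-1/12}$, and let $A'$ be the $M^{-1}$-neighborhood of $\partial A$. By Lemma \ref{L:Gauss}, \eqref{E:Tube} and Markov's inequality, the following hold outside an event of probability at most $CM^{-1/(2m)}=C\delta^a$:
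\begin{gather*}
\|\tilde w-w\|_{C^2(Q)}\le\tau,\qquad\|w\|_{C^2(Q)}\le M,\qquad\min_Q(|w|+|\nabla w|)\ge M^{-1},\\
|Q\cap\{|w|\le\tau\}|\le\tau^{1/2},\qquad\cV(w,A')\le\delta^a .
\end{gather*}
Assume these bounds, and let $\|\zeta\|_{C^1}\le CM$. Then $|\dv(\zeta n_w)|\le CM^2$ and $|\dv(\zeta n_{\tilde w})-\dv(\zeta n_w)|\le CM^3\tau$. The sets $\{w<0\}$ and $\{\tilde w<0\}$ differ only inside $\{|w|\le\tau\}$. Hence \eqref{E:Closed} gives
\[
\Big|\int_{\{\tilde w=0\}}\zeta\,\ud S-\int_{\{w=0\}}\zeta\,\ud S\Big|\le CM^3\tau^{1/2}=C\tau^{1/4}.
\]
Apply this to two functions $0\le\zeta_-\le\mathbf 1_A\le\zeta_+\le1$ that agree outside $A'$ and have $C^1$-norm at most $CM$. Their integrals over $\{w=0\}$ differ by at most $\cV(w,A')\le\delta^a$, and the lemma follows.
\end{proof}

\section{Negative moments: Proof of Theorem \ref{T:Neg}}\label{S:Neg}

There is a deterministic $s_0>0$, independent of $R$, such that the following holds for $|s|\le s_0$. The map $\Phi_s$ is a diffeomorphism of $\R^d$ with $\|\Phi_s-\mathrm{id}\|_{C^2}\le1/2$, and it fixes $\partial D$ pointwise. If $x\notin\partial D$, injectivity shows that the path $\Phi_{ts}(x)$, $0\le t\le1$, avoids $\partial D$. Hence $\Phi_s(D)=D$, and
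\begin{equation}\label{E:Cof}
F(s)=\cV(X\circ\Phi_s^{-1}-u,D)=\int_{Z\cap D}\big|\cof(\nabla\Phi_s)\,\nu\big|\,\ud S ,
\end{equation}
where $\cof$ denotes the cofactor matrix. After decreasing $s_0$ if necessary, we obtain
\begin{equation}\label{E:DerF}
F(s)\le2V\quad\text{and}\quad|\partial_s^\beta F(s)|\le CV\qquad\text{for }|s|\le s_0 ,
\end{equation}
where $C$ depends on the multi-index $\beta$.

The deformations do not move the set $\{P=0\}$. We first show that $Z$ rarely has much volume near this set.

\begin{lemma}\label{L:Layer}
For every $v>0$, $\ \PP\big(S(Z\cap D\cap\{|P|\le\eta\})\ge v\big)=O(\eta^\infty)$.
\end{lemma}

\begin{proof}
Fix $k$, let $\eta$ be small, and put $\theta=\eta^{1/m}$ and $r=\theta^{1/(k^2+2k)}$. Outside an event of probability $O(\eta^\infty)$, we have $N\le1/r$ and $\|X\|_{C^1(Q)}\le1/r$.

For given $i$ and $l$, let $x(y)$ be the point with $\pi_ix(y)=y$ and with $i$-th coordinate $t_{i,l}(y)$. Define
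\[
E_{i,l}=\{y:\ x(y)\in Q,\ |X(x(y))-u|\le C\theta/r\}.
\]
Suppose that the two bounds above hold and that the event in the statement occurs. By \eqref{E:Proj} and \eqref{E:Roots}, $|E_{i,l}|\ge vr/(dm)$ for some $(i,l)$. Since $d-1\ge1$, a union of $k$ balls of radius $c'r$ covers at most half of this set, provided that $c'$ is small. Thus the $k$-tuples in $E_{i,l}^k$ with mutual distances at least $c'r$ have measure at least $cr^k$.

The map $y\mapsto x(y)$ is deterministic and does not decrease distances. By Lemma \ref{L:Gauss}(5), the expected measure of these $k$-tuples is at most $C(\theta/r)^kr^{-k^2}$. Markov's inequality now bounds the probability in the statement by
\[
C\theta^kr^{-k^2-2k}+O(\eta^\infty)=C\eta^{(k-1)/m}+O(\eta^\infty).
\]
Since $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Neg}]
It suffices to prove, with the convention \eqref{E:Conv}, that
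\begin{equation}\label{E:Small}
\PP(V\ge v,\ \Delta\le\eta)=O(\eta^\infty).
\end{equation}
Let $Z_\eta=Z\cap D\cap\{|P|>\eta\}$. By Lemmas \ref{L:N} and \ref{L:Layer}, it is enough to find $k=k(n)$ such that
\begin{equation}\label{E:Det}
S(Z_\eta)\ge v/2\ \text{ and }\ N\le1/\eta\quad\Longrightarrow\quad\Delta\ge c\eta^{k}.
\end{equation}

\medskip\noindent\textbf{Step 1.}
We compute the second variation. Let $s=qe_i$ with $q\in\cP$, and put $\varphi=P\psi q$. Then $\nabla\Phi_{ts}=I+t\,e_i\otimes\nabla\varphi$, so that
\[
\cof(\nabla\Phi_{ts})\,\nu=\nu+t\,(\partial_i\varphi\,\nu-\nu_i\nabla\varphi).
\]
The second derivative of $t\mapsto|\nu+ty|$ at $0$ is the squared length of the component of $y$ orthogonal to $\nu$. Writing $\nabla_Z$ for the tangential gradient, we obtain from \eqref{E:Cof} that
\begin{equation}\label{E:Second}
\Hess F(0)[qe_i,qe_i]=\int_{Z\cap D}\nu_i^2\,|\nabla_Z(P\psi q)|^2\,\ud S .
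\end{equation}

Assume the hypotheses of \eqref{E:Det}. Choose $i$ such that the measure $\omega=\nu_i^2\,\mathbf 1_{Z_\eta}S$ has mass at least $v/(2d)$. Choose a measurable unit vector field $\tau$ tangent to $Z$, and define linear forms on $\cP$ by
\[
\ell_x(q)=\tau(x)\cdot\nabla(P\psi q)(x).
\]
Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the eigenvalues of $\int\ell_x\otimes\ell_x\,\omega(\ud x)$. By \eqref{E:Second} and the min-max principle, $\Delta\ge\lambda_n$.

\medskip\noindent\textbf{Step 2.}
We bound $\lambda_n$ from below. By \eqref{E:Proj}, $\lambda_1\le C/\eta$ and $\omega(B(x,r))\le Cr/\eta$ for $r\le1$. Take $r=c\eta$ with $c$ small. Then the $n$-tuples $(x_1,\dots,x_n)\in Z_\eta^n$ with mutual distances at least $r$ have $\omega^{\otimes n}$-measure at least $(v/(4d))^n$.

For such a tuple, put
\[
q_j(x)=\tau(x_j)\cdot(x-x_j)\prod_{l\ne j}|x-x_l|^2 .
\]
Then $q_j\in\cP$ and $|q_j|\le C$. Moreover $\ell_{x_l}(q_j)=0$ for $l\ne j$, and $|\ell_{x_j}(q_j)|\ge c\eta r^{2n-2}$. Therefore
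\[
|\ell_{x_1}\wedge\dots\wedge\ell_{x_n}|\ge c\,\big|\det(\ell_{x_l}(q_j))_{l,j}\big|\ge c\eta^{n(2n-1)}.
\]
By the Cauchy--Binet formula,
\[
C\lambda_1^{n-1}\lambda_n\ge\sum_{j_1<\dots<j_n}\lambda_{j_1}\cdots\lambda_{j_n}
=\frac1{n!}\int|\ell_{x_1}\wedge\dots\wedge\ell_{x_n}|^2\,\ud\omega^{\otimes n}\ge c\eta^{2n(2n-1)} .
\]
This proves \eqref{E:Det} with $k=2n(2n-1)+n-1$, and hence the theorem.
\end{proof}

\section{Approximate quasi-invariance}\label{S:QI}

Fix an orthonormal basis $(h_j)$ of $\cH$ and write $X=\sum_j\gamma_jh_j$, where the $\gamma_j$ are independent standard normal variables. For a Hilbert--Schmidt operator $K$ on $\cH$, put $KX=\sum_j\gamma_jKh_j$. Every square integrable $\cH$-valued variable $Y$ in the first Wiener chaos has this form, with $\|K\|_{\HS}^2=\E\|Y\|_{\cH}^2$.

\begin{lemma}\label{L:Approx}
Fix $\varphi\in\cA$, a multi-index $\alpha$ and $b\ge1$. For every $\varepsilon\in(0,1)$ there is an operator $K$ on $\cH$ such that
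\[
\|K\|_{\HS}\le C\varepsilon^{-1/2}\qquad\text{and}\qquad\E\|\varphi\,\partial^\alpha X-KX\|_{C^2(Q)}\le C\varepsilon^b .
\]
One may take $K$ to have only finitely many nonzero entries in the basis $(h_j)$.
\end{lemma}

\begin{proof}
The last assertion follows by truncating the matrix of $K$ and using Lemma \ref{L:Gauss}(1). It remains to construct $Y=KX$ for small $\varepsilon$.

\medskip\noindent\textbf{Case I.}
Assume (H1). Put $\varphi_R=R^{|\alpha|}\varphi(\cdot/R)$, so that $\varphi\,\partial^\alpha X=(\varphi_R\,\partial^\alpha f)(R\,\cdot)$. Dilation is an isometry between the Cameron--Martin spaces of $f$ and $X$, so we may work with $f$ on $RQ$. We write functions as $h(x)=\int e^{i\lambda\cdot x}\hat h(\lambda)\,\ud\lambda$. The squared Cameron--Martin norm for $f$ is then $\int|\hat h|^2/g$. We have $\int|\hat\varphi_R|^2\le C$, and $\hat\varphi_R$ is supported in a ball $B(0,r-1)$ with $r$ independent of $R$.

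Put $\bar\mu(\lambda)=\mu(B(\lambda,1))$, $\tau=\varepsilon^{8b}$ and $\Sigma=\{\bar\mu\ge\tau\}$. The set $\Sigma$ is symmetric. Use the spectral representation to write $f=f_1+f_2$, where $f_1$ has spectral measure $\mathbf 1_\Sigma\mu$ and $f_2$ has spectral measure $\mathbf 1_{\Sigma^c}\mu$. We take $Y=\varphi_R\,\partial^\alpha f_1$.

Let $\theta>0$. By (H1), $g(\lambda)\ge c_0\bar\mu(\lambda')^{1+\theta}$ whenever $|\lambda-\lambda'|\le r-1$. Hence
\[
\E\|Y\|^2=\int_\Sigma\int_{\R^d}\frac{|\hat\varphi_R(\lambda-\lambda')|^2\,|(\lambda')^\alpha|^2}{g(\lambda)}\,\ud\lambda\,\mu(\ud\lambda')
\le C\tau^{-\theta}\int_\Sigma|\lambda'|^{2|\alpha|}\,\frac{\mu(\ud\lambda')}{\bar\mu(\lambda')} .
\]
Since $\mu$ has all moments, $\Sigma\subset B(0,C\tau^{-\theta})$. The integral of $1/\bar\mu$ against $\mu$ over any set of diameter less than $1$ is at most $1$. It follows that $\E\|Y\|^2\le C\tau^{-\theta(1+2|\alpha|+d)}$, which is at most $C/\varepsilon$ if $\theta$ is small enough.

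A set of diameter less than $1$ that meets $\Sigma^c$ has $\mu$-measure less than $\tau$. Therefore $\mu(\Sigma^c)\le CT^d\tau+CT^{-d}$ for all $T\ge1$, and so $\mu(\Sigma^c)\le C\tau^{1/2}$. By the Cauchy--Schwarz inequality, each moment of $\mathbf 1_{\Sigma^c}\mu$ is at most $C\tau^{1/4}$. The Sobolev embedding gives
\[
\E\|\varphi_R\,\partial^\alpha f_2\|_{C^2(RQ)}\le C\tau^{1/8}=C\varepsilon^b .
\]

\medskip\noindent\textbf{Case II.}
Assume (H2), so that $X=f$. The function $G=\varphi\,\partial^\alpha f$ and all elements of $\cH$ are entire. Since $\mu$ and $\hat\varphi$ have compact support,
\[
\|\partial^\beta G(0)\|_2\le C^{|\beta|+1}\qquad\text{and}\qquad|\partial^\beta h(0)|\le C^{|\beta|}\|h\|_{\cH}\quad(h\in\cH),
\]
with $C$ independent of $\beta$. For $k\ge1$ and real coefficients $a_\beta$,
\[
\Big\|\sum_{|\beta|\le k}a_\beta\,\partial^\beta f(0)\Big\|_2^2=\int\Big|\sum_{|\beta|\le k}a_\beta(i\lambda)^\beta\Big|^2\mu(\ud\lambda)\ge C^{-k}\sum_{|\beta|\le k}a_\beta^2 .
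\]
To see the inequality, restrict the integral to a cube on which $\mu\ge c\,\ud\lambda$ and expand in the orthonormal Legendre polynomials of that cube. Those of degree at most $k$ have coefficients bounded by $C^k$.

Let $Y$ be the element of $\cH$ of least norm whose derivatives at $0$ up to order $k$ agree with those of $G$. It depends linearly on $f$. The Gram matrix of these constraints is the covariance matrix just estimated, so $\E\|Y\|_{\cH}^2\le C_1^k$ for some $C_1>1$ independent of $k$. The Taylor series of $G-Y$ has no terms of degree at most $k$, and $\|\partial^\beta(G-Y)(0)\|_2\le C^{|\beta|}$ for $|\beta|>k$. Hence
\[
\E\|G-Y\|_{C^2(Q)}\le\sum_{j>k}\frac{C^j}{j!}.
\]
For $k=\lfloor\log(1/\varepsilon)/\log C_1\rfloor$ we have $C_1^k\le1/\varepsilon$, and the last sum is $O(\varepsilon^\infty)$.
\end{proof}

\begin{proposition}\label{P:QI}
Fix integers $n,b\ge1$. For $0<\varepsilon\le c$ there are random fields $X_t$ and positive random variables $\rho_t$, indexed by the unit ball of $\cP^d$, with the following properties.
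\begin{enumerate}
\item[(1)] $\E\,\Psi(X)=\E[\Psi(X_t)\rho_t]$ for every bounded measurable functional $\Psi$.
\item[(2)] $\E\|X_t-X\circ\Phi_{\varepsilon t}^{-1}\|_{C^2(Q)}\le C\varepsilon^b$.
\item[(3)] $\E\rho_t^2\le2$.
\item[(4)] The map $t\mapsto\rho_t$ is smooth. Outside an event of probability $O(\varepsilon^\infty)$, its $C^n$-norm on the unit ball is at most $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentiate the identity $(X\circ\Phi_s^{-1})(x+P(x)\psi(x)s(x))=X(x)$ repeatedly at $s=0$. By induction, each Taylor coefficient of $s\mapsto X\circ\Phi_s^{-1}$ of order $|\beta|\ge1$ has the form $T_\beta X$, where $T_\beta$ is a differential operator with coefficients in $\cA$. Taylor's formula gives
\[
\Big\|X\circ\Phi_s^{-1}-X-\sum_{1\le|\beta|\le b}s^\beta T_\beta X\Big\|_{C^2(Q)}\le C|s|^{b+1}\|X\|_{C^{b+3}(2Q)} .
\]
Approximate each $T_\beta X$ by $K_\beta X$ using Lemma \ref{L:Approx}, and set
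\[
L_t=\sum_{1\le|\beta|\le b}(\varepsilon t)^\beta K_\beta,\qquad X_t=X+L_tX .
\]
Then (2) holds. Moreover, $L_t$ is a polynomial in $t$ whose coefficients have Hilbert--Schmidt norm at most $C\varepsilon^{1/2}$.

For some finite $J$ we may regard $L_t$ as a $J\times J$ matrix acting on $\gamma=(\gamma_1,\dots,\gamma_J)$. The field $X_t$ is obtained from $X$ by replacing $\gamma$ with $(I+L_t)\gamma$. A linear change of variables gives (1) with
\[
\rho_t=\det(I+L_t)\exp\big(-\gamma\cdot L_t\gamma-\tfrac12|L_t\gamma|^2\big).
\]
Let $a_j$ be the eigenvalues of $L_t+L_t^*+L_t^*L_t$. For $\varepsilon\le c$, Gaussian integration gives
\[
\E\rho_t^2=\prod_j\frac{1+a_j}{\sqrt{1+2a_j}}\le\exp\Big(C\sum_ja_j^2\Big)\le e^{C\varepsilon}\le2 ,
\]
which is (3). Finally,
\[
\log\rho_t=\sum_{k\ge2}\frac{(-1)^{k-1}}k\tr L_t^k-\big(\gamma\cdot L_t\gamma-\tr L_t\big)-\tfrac12|L_t\gamma|^2 .
\]
The series is deterministic and has $C^n$-norm at most $C\varepsilon$. The other two terms are polynomials in $t$ of degree at most $2b$. Their coefficients are quadratic polynomials in $\gamma$ with $L^2$-norm at most $C\varepsilon^{1/2}$, independently of $J$. By hypercontractivity the same bound holds in every $L^k$, with $C$ depending on $k$. Hence all these coefficients are bounded by $1$ outside an event of probability $O(\varepsilon^\infty)$. This proves (4).
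\end{proof}

\section{Existence and smoothness of the density}\label{S:Smooth}

\subsection{Decay of the characteristic function}

\begin{proposition}\label{P:Decay}
Fix $v>0$ and a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,2v]$ and $\chi=1$ on $[3v,\infty)$. For every $n\ge1$,
\[
\big|\E[\chi(V)e^{i\xi V}]\big|\le C|\xi|^{-n/8}\qquad\text{for all }\xi\ne0,
\]
where $C$ satisfies \eqref{E:Conv}.
\end{proposition}

\begin{proof}
Put $\varepsilon=|\xi|^{-1/12}$. We may assume $\varepsilon\le c$, since the bound is trivial otherwise.

\medskip\noindent\textbf{Step 1.}
We reduce to an oscillatory integral. The function $\Psi(y)=\chi(y)e^{i\xi y}$ is bounded by $1$ and has Lipschitz constant at most $C|\xi|$. By Proposition \ref{P:QI}(1),
\[
\E\,\Psi(V)=\E\big[\Psi(\cV(X_t-u,D))\,\rho_t\big]\qquad\text{for }|t|\le1 .
\]
By Proposition \ref{P:QI}(2), Lemma \ref{L:Stab} and \eqref{E:Cof}, we have $|\cV(X_t-u,D)-F(\varepsilon t)|\le C\varepsilon^{ab}$ outside an event of probability at most $C\varepsilon^{ab}$. Since $\E\rho_t^2\le2$,
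\[
\big|\E\,\Psi(V)-\E[\Psi(F(\varepsilon t))\rho_t]\big|\le C|\xi|\varepsilon^{ab}+C\varepsilon^{ab/2},
\]
uniformly in $t$. Fix $b$ so large that the right-hand side is at most $C|\xi|^{-n/8}$.

Let $\zeta$ be a smooth probability density with compact support in the open unit ball of $\cP^d$. After averaging over $t$, it remains to bound $\E|I|$, where
\[
I=\int\zeta(t)\,\rho_t\,\chi(\Theta(t))\,e^{i\xi\Theta(t)}\,\ud t,\qquad\Theta(t)=F(\varepsilon t).
\]

\medskip\noindent\textbf{Step 2.}
We discard an exceptional event. If $V<v$, then $I=0$ by \eqref{E:DerF}. Let $\Omega_0$ be the event on which $v\le V\le\varepsilon^{-1/4}$, $\Delta\ge\varepsilon^{1/2}$, and the bound of Proposition \ref{P:QI}(4) holds. By Lemma \ref{L:N}, \eqref{E:Small} and Proposition \ref{P:QI}(4),
\[
\PP(\{V\ge v\}\setminus\Omega_0)=O(\varepsilon^\infty).
\]
The Cauchy--Schwarz inequality and $\E\rho_t^2\le2$ then give $\E[|I|;\Omega_0^c]=O(\varepsilon^\infty)$.

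\medskip\noindent\textbf{Step 3.}
We estimate $I$ pathwise on $\Omega_0$. By \eqref{E:DerF}, the derivatives of $\Theta$ of orders $1,\dots,n+1$ are bounded by $C\varepsilon^{3/4}\le1$. Hence the amplitude $\zeta\,\rho\,\chi(\Theta)$ has $C^n$-norm at most $C$.

Let $E\subset\cP^d$ be the span of $n$ leading eigenvectors of $\Hess F(0)$. By \eqref{E:DerF} for third derivatives, for $|t|\le1$,
\[
\Hess\Theta(t)\big|_E\ge\varepsilon^2\big(\varepsilon^{1/2}-C\varepsilon^{3/4}\big)\ge\tfrac12\varepsilon^{5/2}.
\]
Apply Lemma \ref{L:Phase} on each section of the unit ball parallel to $E$, and integrate over $E^\perp$. This yields
\[
|I|\le C\varepsilon^{-5n/2}|\xi|^{-n/3}=C|\xi|^{-n/8}\qquad\text{on }\Omega_0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:Smooth}}

Take $R=1$ and $v>0$. By Proposition \ref{P:Decay}, the Fourier transform of the finite measure $\chi(y)\,\PP(V\in\ud y)$ decays faster than any power. This measure therefore has a smooth density, which is bounded together with all its derivatives. On $(3v,\infty)$ the measure coincides with the law of $V$. Since $v>0$ is arbitrary, the theorem follows. \qed

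\section{Strict positivity of the density}\label{S:Pos}

From now on, constants do not depend on $R$. We record three facts that are used here and in Section \ref{S:LLT}. Let $\cH$ now be the Cameron--Martin space of $f$.

First, $\cH$ is dense in $C^2(Q)$, so the law of $f$ has full support in $C^2(Q)$. Indeed, a continuous linear form on $C^2(Q)$ that annihilates $\cH$ is a compactly supported distribution whose Fourier transform vanishes $\mu$-almost everywhere. That transform is analytic and vanishes on a ball, so it is zero.

Second, the first variation of the volume of a regular zero set is
\begin{equation}\label{E:First}
\frac{\ud}{\ud t}\Big|_{t=0}\cV(w+th,A)=-\int_{\{w=0\}\cap A}\frac{h\,H_w}{|\nabla w|}\,\ud S,\qquad H_w=\dv\frac{\nabla w}{|\nabla w|}.
\end{equation}
This holds for smooth $w$ and $h$ and bounded $A$, provided that $w$ has no zero on $\partial A$ or that $h$ vanishes near $\partial A$. By the implicit function theorem, the right-hand side is continuous under $C^2$ perturbations of $w$.

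Third, if $h\in\cH$ is a unit vector, then $f=\gamma h+f^\perp$, where $\gamma$ is standard normal and independent of $f^\perp$. For a measurable set $\cU$ of functions, Fubini's theorem gives
\begin{equation}\label{E:Fub}
\PP(f\in\cU)>0\quad\Longrightarrow\quad\PP(f^\perp+t_*h\in\cU)>0\ \text{ for some }t_*\in\R .
\end{equation}

The proof below uses the local inversion argument of Bally and Pardoux \cite{BP}, carried out on an event of positive probability as in \cite[Section 8.1]{CHN}.

\begin{proof}[Proof of Theorem \ref{T:Pos}]
By full support, $f>u$ on $Q$ with positive probability. Hence $\PP(V=0)>0$.

Fix $v>0$. We can place disjoint closed balls in $D$ whose boundaries have total measure $v$. Indeed, $k$ equal balls with this property have radius of order $k^{-1/(d-1)}$, which is $o(k^{-1/d})$. Choose a smooth function $w_0$ that is negative inside these balls, positive outside, and has nonzero gradient on their boundaries. Choose a unit vector $h\in\cH$ with $h<0$ on $Q$.

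On the spheres we have $H_{w_0}>0$. By \eqref{E:First}, there are $t_0,c_1,C_1>0$ and a $C^2(Q)$-neighborhood $\cU$ of $w_0$ such that
\[
c_1\le\frac{\ud}{\ud t}\cV(w+th,D)\le C_1\qquad\text{for smooth }w\in\cU\text{ and }|t|\le t_0 .
\]
Shrink $\cU$ so that also $|\cV(w,D)-v|\le c_1t_0/2$ on $\cU$. Then, for such $w$ and for $0<r\le c_1t_0/2$, the set of $t\in[-t_0,t_0]$ with $|\cV(w+th,D)-v|\le r$ has length at least $2r/C_1$.

By full support and \eqref{E:Fub}, there is $t_*$ such that $f^\perp+t_*h-u\in\cU$ with positive probability. The density of $\gamma$ is bounded below on $[t_*-t_0,t_*+t_0]$. Conditioning on $f^\perp$, we obtain $\PP(|V-v|\le r)\ge cr$ for all small $r$. Since $p$ is continuous, $p(v)>0$.
\end{proof}

\section{Local limit theorem}\label{S:LLT}

In this section $u=0$ and the assumptions of Theorem \ref{T:LLT} are in force. We may write $f=q*W$, where $W$ is white noise on $\R^d$ and $q$ is a real even Schwartz function. The Fourier transform of $q$ is a multiple of $\sqrt g$, which has no zeros by (H1). For a function $h$ we put $h_\ell=h\,\zeta(\cdot/\ell)$, where $\zeta\in C_c^\infty(B(0,1))$ is fixed and equals $1$ near $0$.

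\subsection{A conditional Cram\'er condition}

Let $A_\ell=[-\lceil3\ell\rceil,\lceil3\ell\rceil)^d$. The following lemma provides a condition of the kind used by G\"otze and Hipp \cite{GH} for weakly dependent sums.

\begin{lemma}\label{L:Cramer}
There are $c>0$ and $e\in C_c^\infty(\R^d)$ with $\|e\|_{L^2}=1$ such that, with $W^\perp=W-W(e)e$,
\[
\E\Big|\E\big[e^{i\xi\cV(f,A_\ell)}\,\big|\,W^\perp\big]\Big|\le1-c\min(\xi^2,1)+(1+|\xi|)\,O(\ell^{-\infty})
\]
as $\ell\to\infty$, uniformly in $\xi\in\R$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We choose $e$. Apply Lemma \ref{L:Gauss} with $R=1$ to the unit cubes $Q_z=z+[0,1)^d$, $z\in\mathbb Z^d$. By stationarity and the Borel--Cantelli lemma, there is almost surely a finite $M$ such that
\begin{equation}\label{E:Temp}
\|f\|_{C^2(Q_z)}\le M(1+|z|)^{3d},\qquad\inf_{Q_z}(|f|+|\nabla f|)\ge M^{-1}(1+|z|)^{-3d}\qquad\text{for all }z .
\end{equation}
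For a function $w$ satisfying such bounds, define the signed measure
\[
T_w=-H_w\,|\nabla w|^{-1}\,\mathbf 1_{\{w=0\}}S .
\]
By \eqref{E:Closed}, its total variation on $Q_z$ is bounded by a polynomial in $M$ and $|z|$. Hence $T_w$ is a tempered distribution.

Let $h$ be a Schwartz function. The bounds \eqref{E:Temp} hold for $f+th_\ell$, with $2M$ in place of $M$, for all small $t$ and all $\ell\ge1$. Local continuity of \eqref{E:First} and the uniform polynomial bound on the total variation give
\begin{equation}\label{E:Tlim}
T_{f+th_\ell}(h_\ell)\longrightarrow T_f(h)\qquad\text{almost surely, as }(t,\ell)\to(0,\infty).
\end{equation}

With positive probability, $\{f=0\}$ has a component that is $C^2$-close to a sphere, and then $T_f\ne0$. Since the Fourier transform of $q$ is smooth and has no zeros, $T_f*q\ne0$ on this event. Testing against a countable dense family in $C_c^\infty(\R^d)$, we find a deterministic $e$ with $\|e\|_{L^2}=1$ and $\PP(T_f(q*e)\ne0)>0$. Put $h=q*e$, $\gamma=W(e)$ and $f^\perp=q*W^\perp$, so that $f=\gamma h+f^\perp$.

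\medskip\noindent\textbf{Step 2.}
By \eqref{E:First} and \eqref{E:Tlim}, there are positive constants $t_0,\ell_0,c_1,C_1$ and a measurable set $\cU$ with $\PP(f\in\cU)>0$, such that
\[
c_1\le\Big|\frac{\ud}{\ud t}\cV(w+th_\ell,A_\ell)\Big|\le C_1\qquad\text{for }w\in\cU,\ |t|\le t_0,\ \ell\ge\ell_0 .
\]
Take $t_*$ as in \eqref{E:Fub}, and define
\[
\tilde f=f^\perp+t_*h+(\gamma-t_*)h_\ell=f+(\gamma-t_*)(h_\ell-h).
\]
Consider the event $\{f^\perp+t_*h\in\cU\}$, which has positive probability and is determined by $W^\perp$. On this event, the conditional law of $\cV(\tilde f,A_\ell)$ given $W^\perp$ dominates a fixed positive multiple of the uniform law on an interval of length $2c_1t_0$. It follows that
\[
\E\Big|\E\big[e^{i\xi\cV(\tilde f,A_\ell)}\,\big|\,W^\perp\big]\Big|\le1-c\min(\xi^2,1),
\]
where the exponential is taken to be $0$ if the volume is infinite.

Finally, $\E\|\tilde f-f\|_{C^2(\R^d)}=O(\ell^{-\infty})$. Apply Lemma \ref{L:Stab} with a cube as the domain and with dilation factor $\lceil3\ell\rceil$. By \eqref{E:Conv}, replacing $\tilde f$ by $f$ in the last display costs $(1+|\xi|)\,O(\ell^{-\infty})$.
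\end{proof}

\subsection{Proof of Theorem \ref{T:LLT}}

\textbf{Step 1.}
We collect estimates on moments. By the Kac--Rice formula, $\E V_R$ is a positive multiple of $R^d$. Since $g>0$, the derivatives of $f$ at distinct points are jointly nondegenerate. Theorem \ref{T:AGLS} therefore gives $\kappa_r(V_R)=O(R^d)$ for every cumulant $\kappa_r$.

For a lower bound on the variance we use the second Wiener chaos, as in \cite{KL,Gass}. For $Y$ in that chaos, the Kac--Rice formula gives
\[
\E[V_RY]=(2\pi)^{-1/2}\int_{RD}\E\big[\,|\nabla f(x)|\,Y\,\big|\,f(x)=0\big]\,\ud x .
\]
Conditioning on $(f(x),\nabla f(x))$ preserves the second chaos, and $f(x)$ is independent of $\nabla f(x)$. Hence the projection of $V_R$ on the second chaos is the centered version of
\[
\int_{RD}\big(a_0f^2+\nabla f\cdot B\,\nabla f\big)\,\ud x
\]
for some symmetric matrix $B$, with $a_0=-\frac12(2\pi)^{-1/2}\E|\nabla f(0)|\ne0$. The covariance function of the integrand is integrable, with integral
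\[
2(2\pi)^d\int(a_0+\lambda\cdot B\lambda)^2g(\lambda)^2\,\ud\lambda>0 .
\]
Thus $\sigma_R^2\asymp R^d$. All moments of $(V_R-\E V_R)/\sigma_R$ are therefore bounded, and
\begin{equation}\label{E:Low}
\PP(V_R\le3R^{d-1})=O(R^{-\infty}).
\end{equation}

\medskip\noindent\textbf{Step 2.}
We approximate $V_R$ by a sum with a finite range of dependence. Let $\ell=R^{1/(10(d+1))}$, and put
\[
Y_z=\min\big\{\cV(q_\ell*W,\,Q_z\cap RD),\ \ell\big\},\qquad U=\sum_zY_z .
\]
The variable $Y_z$ depends only on the restriction of $W$ to the $\ell$-neighborhood of $Q_z$.

We have $\E\|f-q_\ell*W\|_{C^2(RQ)}=O(R^{-\infty})$. By Lemma \ref{L:N} with $R=1$ and stationarity, each moment of $\cV(f,Q_z)$ is finite and independent of $z$. Together with Lemma \ref{L:Stab}, this gives $\|Y_z-\cV(f,Q_z\cap RD)\|_k=O(R^{-\infty})$ for every $k$, uniformly in $z$. Hence
\begin{equation}\label{E:UV}
\|U-V_R\|_k=O(R^{-\infty})\qquad\text{for every }k .
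\end{equation}

\medskip\noindent\textbf{Step 3.}
We treat the frequencies $|\xi|\le R^{-2/5}$. The $O(R^d)$ variables $Y_z$ are bounded by $\ell$ and have a dependency graph of degree $O(\ell^d)$. By Theorem \ref{T:FMN},
\[
|\kappa_r(U)|\le r!\,R^d\,(CR^{1/10})^r\qquad\text{for all }r\ge1 .
\]
So the cumulant series of $U$ converges for $|\xi|\le R^{-2/5}$. Its terms of order at least $4$ sum to $O(R^{d+2/5}\xi^4)=O(R^d|\xi|^3)$. By Step 1 and \eqref{E:UV}, the term of order $3$ is also $O(R^d|\xi|^3)$. Put $t=\sigma_R\xi$. In this range $R^d|\xi|^3\asymp R^{-d/2}|t|^3=o(t^2)$. Consequently,
\begin{equation}\label{E:LowFreq}
\big|\E\,e^{i\xi(U-\E V_R)}-e^{-t^2/2}\big|\le CR^{-d/2}|t|^3e^{-t^2/4}+O(R^{-\infty}).
\end{equation}

\medskip\noindent\textbf{Step 4.}
We treat the frequencies $R^{-2/5}\le|\xi|\le R^b$, for any fixed $b$. Choose points $z_1,\dots,z_K\in\mathbb Z^d$, with $K\ge c(R/\ell)^d$, such that the cubes $z_k+2A_\ell$ are disjoint and contained in $RD$. Let $e^{(k)}=e(\cdot-z_k)$ and $\gamma_k=W(e^{(k)})$. Let $U_k$ be the sum of the $Y_z$ with $Q_z\subset z_k+A_\ell$.

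Condition on $W-\sum_k\gamma_ke^{(k)}$. For large $R$, the variable $U-\sum_kU_k$ is then fixed, and $U_k$ is a function of $\gamma_k$ alone. The conditional expectation of $e^{i\xi U}$ thus equals, up to a factor of modulus one, the product of the conditional expectations of the $e^{i\xi U_k}$. These factors depend on disjoint parts of $W$, so they are independent. By Step 2, $U_k$ differs from $\cV(f,z_k+A_\ell)$ by $O(R^{-\infty})$ in $L^1$. Lemma \ref{L:Cramer} now yields
\begin{equation}\label{E:MidFreq}
\big|\E\,e^{i\xi U}\big|\le\big(1-cR^{-4/5}\big)^K\le e^{-cR},
\end{equation}
because $K\ge cR^{d-1/10}$ and $d\ge2$.

\medskip\noindent\textbf{Step 5.}
We conclude by Fourier inversion. Take $\chi$ as in Proposition \ref{P:Decay} with $v=1$, and put
\[
G_R(t)=\E\big[\chi(R^{1-d}V_R)\,e^{it(V_R-\E V_R)/\sigma_R}\big].
\]
Note that $R^{1-d}V_R=\cV(f(R\,\cdot),D)$. Proposition \ref{P:Decay} with $n=8(j+2)$ therefore gives $|G_R(t)|\le C_0R^{C_0}|t|^{-j-2}$, with $C_0$ independent of $R$. Choose $b$ so large that
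\[
\int_{|t|\ge\sigma_RR^b}|t|^j|G_R(t)|\,\ud t=O(R^{-d/2}).
\]
For $|t|\le\sigma_RR^b$, \eqref{E:Low} and \eqref{E:UV} show that $G_R(t)=\E\,e^{it(U-\E V_R)/\sigma_R}+O(R^{-\infty})$. Combining this with \eqref{E:LowFreq} and \eqref{E:MidFreq}, we obtain
\[
\int_\R|t|^j\big|G_R(t)-e^{-t^2/2}\big|\,\ud t=O(R^{-d/2}).
\]
For large $R$ we have $\E V_R/2>3R^{d-1}$. The inverse Fourier transform of $G_R$ then coincides with $p_R$ on a neighborhood of $[-\E V_R/(2\sigma_R),\infty)$, and Theorem \ref{T:LLT} follows. \qed

\appendix
\section{Appendix}

\subsection{An oscillatory integral}

The following standard estimate is not sharp, but it is enough for our purposes.

\begin{lemma}\label{L:Phase}
Let $B\subset\R^n$ be an open ball of radius at most $1$, and let $\Theta$ be smooth on $B$. Suppose that the derivatives of $\Theta$ of orders $1,\dots,n+1$ are bounded by $1$, and that $\Hess\Theta\ge\kappa I$ on $B$ for some $\kappa\in(0,1]$. Then, for all $G\in C_c^\infty(B)$ and $|\xi|\ge1$,
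\[
\Big|\int_BG\,e^{i\xi\Theta}\,\ud t\Big|\le C_n\|G\|_{C^n}\,\kappa^{-n}|\xi|^{-n/3}.
\]
\end{lemma}

\begin{proof}
Put $r=|\xi|^{-1/3}$. Let $\chi_0\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$, and write $G=G_1+G_2$ with $G_1=G\,\chi_0(\nabla\Theta/r)$. By strong convexity, the set $\{|\nabla\Theta|\le2r\}$ has diameter at most $4r/\kappa$. So $G_1$ contributes at most $C_n\|G\|_\infty(r/\kappa)^n$.

For $G_2$, integrate by parts $n$ times with the operator $(i\xi)^{-1}|\nabla\Theta|^{-2}\,\nabla\Theta\cdot\nabla$, which fixes $e^{i\xi\Theta}$. The derivatives of $G_2$ of order $k\le n$ are at most $C_n\|G\|_{C^n}r^{-k}$. On the support of $G_2$, those of $\nabla\Theta/|\nabla\Theta|^2$ are at most $C_nr^{-k-1}$. Hence $G_2$ contributes at most $C_n\|G\|_{C^n}(|\xi|r^2)^{-n}=C_n\|G\|_{C^n}|\xi|^{-n/3}$.
\end{proof}

\subsection{Two results on cumulants}

The first result is a special case of \cite[Theorem 1.7(3)]{AGLS}.

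\begin{theorem}[Ancona, Gass, Letendre and Stecconi]\label{T:AGLS}
Let $f$ be a smooth centered stationary Gaussian field on $\R^d$ whose covariance is a Schwartz function. Suppose that $(\partial^\alpha f(x_j))_{j\le k,\,|\alpha|\le k}$ is nondegenerate for all $k$ and all distinct points $x_1,\dots,x_k$. Then, for every bounded Borel set $D$ and every $r\ge1$,
\[
\kappa_r\big(\cV(f,RD)\big)=O(R^d)\qquad\text{as }R\to\infty .
\]
\end{theorem}

The second is from \cite{FMN}; see also \cite[Theorem 34]{FMN2}. A \emph{dependency graph} for a family of random variables is a graph on the index set such that two disjoint subfamilies are independent whenever no edge joins them.

\begin{theorem}[F\'eray, M\'eliot and Nikeghbali]\label{T:FMN}
Let $Y_1,\dots,Y_K$ be bounded in absolute value by $M$ and have a dependency graph of maximal degree $k$. Then, for every $r\ge1$,
\[
|\kappa_r(Y_1+\dots+Y_K)|\le2^{r-1}r^{r-2}K(k+1)^{r-1}M^r .
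\]
\end{theorem}

\end{document}
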